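# Exact Angular Momentum of the Chiral Supersolid in Spin-Orbit-Coupled Soft-Core Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations predict that a Rashba-coupled Bose gas with Rydberg soft-core repulsion forms a chiral supersolid, whose droplets carry circulating currents in the ground state. We prove this chirality for the Gross-Pitaevskii functional at strong soft-core coupling, with no ansatz and uniformly in the system size. We also determine the angular momentum. Every ground state breaks into droplets, and their orbital angular momentum per particle approaches $-2M\kappa^2\hbar/\Delta$. Here $\kappa$ is the spin-orbit strength and $\Delta$ is the spin gap generated by the interaction. For dressing to a single Rydberg level, the law holds throughout the spin-polarized regime $2M\kappa^2<\Delta$, so its magnitude comes arbitrarily close to $\hbar$. For time-reversal-symmetric interactions in a large finite box, we prove that the chirality appears spontaneously.

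*Introduction.—*A ground state that circulates without being stirred is one of the clearest forms of chirality in quantum matter. Spin-orbit (SO) coupling, now available in atomic condensates [1], offers a route to such states. Rydberg dressing adds a soft-core repulsion that can turn a condensate into an array of droplets [2].

Han *et al.* [3] combined the two ingredients and found a chiral supersolid by numerical minimization. In each unit cell a vortex ring of one spin surrounds a core of the other, and all cells circulate in the same sense. They explained the pattern by assuming rotational symmetry in a cell, and wrote the angular momentum as an integral over density profiles that must be computed numerically. Related phases have since been found in simulations of trapped gases [4,5]. Rigorous work on soft-core condensates has treated the scalar gas [6,7]. In particular, Lewin and Nam [7] proved that its ground states are nonuniform at high density. To our knowledge, there is no proof that the true minimizer with SO coupling is chiral, and no closed formula for its angular momentum.

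In this Letter we obtain both at strong coupling. The main difficulty is that the arrangement of the droplets is unknown. We avoid it by comparing the spinor gas with a scalar gas of larger mass, to an accuracy that resolves the angular momentum.

*Model.—*We use the functional of Ref. [3] on a square torus of side $L$, in units $\hbar=M=R_c=1$, where $R_c$ is the blockade radius. Write $\Psi=(a,b)$, $n_\uparrow=|a|^2$, $n_\downarrow=|b|^2$ and $n=n_\uparrow+n_\downarrow$, normalized by $\int n=L^2$. Then

$$
E[\Psi]=K[\Psi]+\frac\gamma2\int n^2+\frac\lambda2 I(n_\uparrow,n_\downarrow),\tag{1}
$$

$$
K=\tfrac12\|\nabla a\|^2+\tfrac12\|\nabla b\|^2+2\kappa\,\mathrm{Re}\langle b,p_+a\rangle,\qquad p_+=-i(\partial_1+i\partial_2),
$$

$$
I=D(n_\uparrow,n_\uparrow)+2\alpha D(n_\uparrow,n_\downarrow)+\beta D(n_\downarrow,n_\downarrow).
$$

Here $D(m,m')=\int m\,(u_L*m')$, and $u_L$ is the periodization of $u=1/(1+r^6)$. At mean density $\rho$, the couplings of Ref. [3] give

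$$
\gamma=\rho g,\quad \lambda=\rho\tilde C_6^{\uparrow\uparrow},\quad \alpha=\tilde C_6^{\uparrow\downarrow}/\tilde C_6^{\uparrow\uparrow},\quad \beta=\tilde C_6^{\downarrow\downarrow}/\tilde C_6^{\uparrow\uparrow}.
$$

A ground state is a global minimizer of Eq. (1). Its particle current is $\mathbf j=\mathrm{Im}\,\Psi^\dagger\nabla\Psi+\kappa\Psi^\dagger(\sigma_x,\sigma_y)\Psi$, and $\nabla\cdot\mathbf j=0$.

Let $e_L$ be the infimum of $D(m,m)/L^2$ over densities $m\ge0$ of mean one. Define

$$
\mu_0=\lambda e_L,\qquad \Delta=(\alpha-1)\mu_0,\qquad x=2\kappa^2/\Delta .\tag{2}
$$

In the regime treated below, $\mu_0$ is the chemical potential up to a relative error $O(\lambda^{-1/2})$, and $\Delta$ is the interaction cost of flipping a spin. In the experimental scheme of Ref. [3], both spin states are dressed to one Rydberg level and $\tilde C_6^{ij}\propto\Omega_i^2\Omega_j^2$. Calling the more weakly dressed state $\uparrow$, that scheme has $\alpha>1$ and $\beta=\alpha^2$.

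*Chiral supersolid.—*Our main result is the following.

**Theorem 1.** Fix $\gamma\ge0$, $1<\alpha<\beta$ and $0<\theta<1$. Put $\omega=\min(\alpha,\beta/\alpha)$ and let $2\kappa^2\le\theta(\omega-1)\mu_0$. There are constants $C,c,R_0>0$, depending only on $\alpha,\beta,\gamma,\theta$, with the following property. For each $\varepsilon>0$ there are $\lambda_0$ and $L_0$ such that, for all $\lambda\ge\lambda_0$ and $L\ge L_0$, every ground state satisfies (i)–(iv).

(i) *Droplets.* In every disc of radius $1/3$, all the mass except at most $\varepsilon$ lies within distance $\varepsilon$ of three points. Every disc of radius $R_0$ contains mass at least $c$.

(ii) *Spin texture.* $\int n_\downarrow\le C\lambda^{-1/2}L^2$ and $\|b+\kappa p_+a/\Delta\|^2\le C\lambda^{-1}L^2$.

(iii) *Current.*
$$
\int\frac{|\mathbf j-\frac x2\hat z\times\nabla n|^2}{n}\le CL^2,\qquad\text{while}\qquad\int\frac{|\nabla n|^2}{n}\ge\frac{L^2}{\varepsilon}.
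$$

(iv) *Angular momentum.* For every periodic vector field $\mathbf A$,
$$
\Big|\int\mathbf j\cdot\mathbf A+\frac x2\int n\,\mathrm{curl}\,\mathbf A\Big|\le\varepsilon L^2\|\mathbf A\|_{C^1}.
$$

Since $\lambda_0$ does not depend on $L$, the theorem survives the thermodynamic limit. For $\beta\ge\alpha^2$ the condition on $\kappa$ is simply $x\le\theta$.

Part (iii) says that, at fixed $x>0$, the current runs clockwise along the density contours up to a vanishing relative error. Part (iv) fixes the angular momentum. The torus can be covered, with bounded overlap, by discs whose rims are almost empty. Let $N_k$ be the mass in the $k$th disc and $l_k$ its kinetic angular momentum about the center. We show below that

$$
\sum_k|l_k+xN_k|\le C\varepsilon L^2,\qquad \sum_kN_k\ge L^2.\tag{3}
$$

Hence, apart from droplets holding a vanishing fraction of the atoms, each droplet has the same angular momentum per particle. In physical units it is

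$$
\boxed{\;l_z=-\hbar\,\frac{2M\kappa^2}{(\alpha-1)\mu_0}+o(\hbar)\;}\tag{4}
$$

The shapes, populations and positions of the droplets do not appear.

The mechanism is an exact identity. On the torus $\|p_+a\|=\|\nabla a\|$, so completing a square gives, for any $\Delta>0$,

$$
K+\Delta\|b\|^2=\tfrac12\Big(1-\frac{2\kappa^2}{\Delta}\Big)\|\nabla a\|^2+\tfrac12\|\nabla b\|^2+\Delta\|w\|^2,\qquad w=b+\frac{\kappa p_+a}{\Delta}.\tag{5}
$$

Set $\mathcal F=E-\mu_0\int n$ and $q^2=|\nabla a|^2-|\nabla|a||^2\ge0$. With $\Delta$ from Eq. (2), every $\Psi$ satisfies

$$
\mathcal F[\Psi]=\mathcal S[|a|]+\mathcal X+\mathcal R,\tag{6}
$$

$$
\mathcal S[\phi]=\frac{1-x}2\|\nabla\phi\|^2+\frac\gamma2\int\phi^4+\frac\lambda2D(\phi^2,\phi^2)-\mu_0\int\phi^2,
$$

$$
\mathcal X=\frac{1-x}2\int q^2+\frac12\|\nabla b\|^2+\Delta\|w\|^2,
$$

$$
\mathcal R=\alpha\int(\lambda u_L*n_\uparrow-\mu_0)\,n_\downarrow+\frac{\lambda\beta}2D(n_\downarrow,n_\downarrow)+\frac\gamma2\int(n^2-n_\uparrow^2).
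$$

The functional $\mathcal S$ describes a scalar gas of mass $M^*=M/(1-x)$. The Supplemental Material proves that every ground state obeys

$$
\mathcal X\le CL^2,\tag{7}
$$

although its total energy is of order $\lambda L^2$.

Now insert $b=w-\kappa p_+a/\Delta$ in the current. With $\mathbf j_a=\mathrm{Im}\,\bar a\nabla a$ and $\mathbf j_b=\mathrm{Im}\,\bar b\nabla b$,

$$
\mathbf J:=\mathbf j-\frac x2\hat z\times\nabla n=(1-x)\mathbf j_a+\mathbf j_b-\frac x2\hat z\times\nabla n_\downarrow+2\kappa(\mathrm{Re}\,\bar aw,\ \mathrm{Im}\,\bar aw).\tag{8}
$$

Since $|\mathbf j_a|=|a|q$ and $2\kappa^2\le\Delta$, we get $\int|\mathbf J|^2/n\le C\mathcal X$. This is the first bound in (iii). The remainder $\mathbf J$ is divergence free, and such a flow cannot be sustained on nearly pointlike droplets. That observation leads to (iv).

The leading term $\frac x2\hat z\times\nabla n$ is the magnetization current familiar from the Dirac equation and from Bloch wave packets [8]. Eliminating the small component is likewise a known approximation at large Zeeman splitting [9]. What is new is the proof that, in the interacting ground state, no additional superflow survives to modify Eq. (4).

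For a round droplet, part (ii) gives $b\approx i\kappa e^{i\varphi}a'(r)/\Delta$. This is the vortex ring, with the relative phase found in Ref. [3]. Reflecting one coordinate turns Rashba into Dresselhaus coupling and reverses the sign of Eq. (4).

*Phase diagram.—*For $\beta\ge\alpha^2$, Theorem 1 covers the whole polarized regime except its endpoint.

**Theorem 2.** Fix $\gamma\ge0$, $\alpha>1$ and $\beta\ge\alpha^2$, and let $x$ be bounded. Uniformly in $L\ge4$, the minority fraction of every ground state is
$$
\frac1{L^2}\int n_\downarrow=\frac{(\alpha-1)(x-1)_+}{2x(\alpha-1)+\beta-2\alpha+1}+O(\lambda^{-1/4}).\tag{9}
$$

Full polarization therefore ends at $x=1$. As this point is approached from below, $|l_z|$ tends to $\hbar$.

On the line $\beta=1$ the functional is invariant under time reversal, $(a,b)\mapsto(\bar b,-\bar a)$, which reverses $\mathbf j$. Spontaneous chirality on this line was reported in Ref. [3]. We prove it for $\alpha>1$.

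**Theorem 3.** Fix $\gamma\ge0$, $\beta=1$, $\alpha>1$ and $0<\theta<1$, and let
$$
x\le\frac{2\theta}{1+\tau},\qquad \tau=\sqrt{(1+\alpha)/2}.
$$
For each $\varepsilon>0$, each $L\ge L_0(\varepsilon)$ and all $\lambda\ge\lambda_0(\varepsilon,L)$, every ground state or its time reverse satisfies (i)–(iv).

The ground states thus form two families with $l_z\approx\pm\hbar x$. Here the threshold in $\lambda$ may depend on $L$.

*Conclusion.—*At strong soft-core coupling, every ground state in the stated range is a droplet state with one sense of circulation, and its angular momentum per particle is $-\hbar(1-M/M^*)$.

The results are mean-field statements, asymptotic in $\lambda$ at fixed $\gamma$, and we give no numerical value for $\lambda_0$. The error in Eq. (4) is absolute, so the law is informative when $x$ stays away from zero. We use "supersolid" for a condensate wave function that spontaneously breaks translation symmetry. We do not prove that the droplets are periodic, and we do not bound the superfluid stiffness. The angular momentum for $x\ge1$ remains open, as does the boundary case $\alpha=1$ shown in Fig. 1 of Ref. [3].

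## Supplemental Material

**Preliminaries.** Throughout, $L\ge4$ and $\lambda$ is large. The constants $C,c$ are independent of $\lambda$, $L$, $\kappa$ and the ground state. Minimizers exist by compactness and are smooth by elliptic regularity.

The potential satisfies $u_L\le C$, $|\nabla u_L|+|\mathrm{Hess}\,u_L|\le Cu_L$, and $u_L\ge1/2$ for $r\le1$. Put $\delta=\lambda^{-1/4}$. Let $f$ be a smooth real radial bump of radius $\delta$, rescaled from a fixed profile, with $\|f\|=1$. Put $\eta=f^2$. Then

$$
\|\nabla f\|^2+\sup\eta\le C\lambda^{1/2},\qquad \eta*u_L\le(1+C\lambda^{-1/2})u_L.\tag{S1}
$$

By homogeneity, $D(m,m)\ge e_L(\int m)^2/L^2$ for $m\ge0$. The constant density gives $e_L\le\int u$. Tiling by squares of side between $1/4$ and $1/2$ and using Cauchy–Schwarz gives $e_L\ge1/32$.

Since $\kappa^2\le C\lambda$, Eq. (5) with $\Delta$ replaced by $2\kappa^2+c\lambda/2$ yields, for some $c'>0$,

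$$
K[\Psi]+(2\kappa^2+c\lambda)\|b\|^2\ge c'\big(\|\nabla\Psi\|^2+\lambda\|b\|^2\big).\tag{S2}
$$

A ground state solves $h\Psi=0$, where

$$
h=-\tfrac12\nabla^2+\kappa\,\boldsymbol\sigma\cdot\mathbf p+\mathrm{diag}(V_\uparrow,V_\downarrow)+\gamma n-\mu,
$$
$$
V_\uparrow=\lambda u_L*(n_\uparrow+\alpha n_\downarrow),\qquad V_\downarrow=\lambda u_L*(\alpha n_\uparrow+\beta n_\downarrow).
$$

For $\mathrm{Re}\langle\Psi,\xi\rangle=0$ and $\nu_i=\mathrm{Re}\,\bar\Psi_i\xi_i$, the second variation is nonnegative:

$$
\langle\xi,h\xi\rangle+2\lambda I(\nu_\uparrow,\nu_\downarrow)+2\gamma\int(\nu_\uparrow+\nu_\downarrow)^2\ge0.\tag{S3}
$$

For real $\chi$, the equation $h\Psi=0$ gives

$$
\langle\chi\Psi,h\chi\Psi\rangle=\tfrac12\int n|\nabla\chi|^2.\tag{S4}
$$

**Chemical potential and spin gap.** Choose $m\ge0$ of mean one with $D(m,m)\le(e_L+\lambda^{-1})L^2$, and set $\phi_0=(\eta*m)^{1/2}$. Cauchy–Schwarz gives $|\nabla\phi_0|^2\le|\nabla f|^2*m$. Also $\eta*\eta\le C\lambda^{1/2}u_L$. Together with (S1),

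$$
\|\nabla\phi_0\|^2+\int\phi_0^4\le C\lambda^{1/2}L^2,\qquad D(\phi_0^2,\phi_0^2)\le(e_L+C\lambda^{-1/2})L^2.\tag{S5}
$$

The trial state $(\phi_0,0)$ shows that $E[\Psi]\le(\mu_0/2+C\lambda^{1/2})L^2$.

Because $\alpha\ge\omega$ and $\beta\ge\omega^2$, we have $I\ge D(n_\uparrow+\omega n_\downarrow,n_\uparrow+\omega n_\downarrow)$. Therefore

$$
E[\Psi]\ge\tfrac12\mu_0L^2+K+(\omega-1)\mu_0\|b\|^2.
$$

By (S2), $\|\nabla\Psi\|^2+\lambda\|b\|^2\le C\lambda^{1/2}L^2$. Hence both $K$ and $E-\mu_0L^2/2$ are $O(\lambda^{1/2}L^2)$. Since $\mu L^2=2E-K$,

$$
|\mu-\mu_0|\le C\lambda^{1/2}.\tag{S6}
$$

Next fix a point $\mathbf r_0$. Use $\xi=(e^{i\vartheta}f(\cdot-\mathbf r_0),0)$ in (S3), with $\vartheta$ chosen so that $\int\nu_\uparrow=0$. The mass $m_0$ within distance $\delta$ of $\mathbf r_0$ is at most $2V_\uparrow(\mathbf r_0)/\lambda$.

As $\nu_\uparrow$ has zero integral, we may subtract $u_L(0)$ from the kernel. This gives $D(\nu_\uparrow,\nu_\uparrow)\le C\delta^2\|\nu_\uparrow\|_1^2\le C\delta^2m_0$. The contact terms are at most $C\lambda^{1/2}m_0$. With (S1), we obtain $\mu\le C\lambda^{1/2}+(1+C\lambda^{-1/2})V_\uparrow(\mathbf r_0)$. Thus

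$$
V_\uparrow\ge\mu-C\lambda^{1/2}\quad\text{everywhere}.\tag{S7}
$$

Finally, $V_\downarrow\ge\omega V_\uparrow$. The hypothesis on $\kappa$ then gives

$$
V_\downarrow-\mu\ge2\kappa^2+c\lambda\quad\text{everywhere}.\tag{S8}
$$

The rest of the proof of Theorem 1 uses only (S6)–(S8) and the fact that $x$ stays below one by a fixed amount.

**Local bounds.** Take $\chi^2=u_L(\cdot-\mathbf r_0)$ in (S4), so that $|\nabla\chi|\le C\chi$. By (S2), (S7) and (S8),

$$
c\|\nabla(\chi\Psi)\|^2+\int\chi^2\big[c\lambda n_\downarrow+\gamma n^2+(V_\uparrow-\mu)_+n_\uparrow\big]\le C\lambda^{1/2}\int\chi^2n.\tag{S9}
$$

Let $m_*$ be the largest mass in a disc of radius $1/2$. The decay of $u$ gives $u_L*n\le Cm_*$. Choose $\mathbf r_0$ at the center of a maximizing disc.

On that disc $V_\uparrow\ge\lambda m_*/2$. By (S9), its $\downarrow$ mass is at most $C\lambda^{-1/2}m_*$, so its $\uparrow$ mass is at least $m_*/2$. Using (S9) again, $(\lambda m_*/2-\mu)_+\,m_*/4\le C\lambda^{1/2}m_*$. Hence $m_*\le C$. Returning to (S9) for arbitrary $\mathbf r_0$, we find, everywhere,

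$$
u_L*n\le C,\qquad u_L*\big(|\nabla\Psi|^2+\lambda n_\downarrow+\gamma n^2\big)\le C\lambda^{1/2}.\tag{S10}
$$

Integration gives the first bound in (ii). Moreover, (S6) and (S7) give $u_L*n\ge c$. By (S10), mass beyond distance $R_0$ contributes at most $CR_0^{-4}$ to this convolution. This proves the second statement of (i).

**Comparison with the scalar gas.** By (S6), (S7) and (S10), $\lambda u_L*n_\uparrow-\mu_0\ge-C\lambda^{1/2}$. Thus $\mathcal R\ge-CL^2$, and Eq. (6) gives

$$
\mathcal F[\Psi]\ge\min\mathcal S+\mathcal X-CL^2,\tag{S11}
$$

where the minimum is taken without a mass constraint.

For a matching upper bound, let $\phi\ge0$ minimize $\mathcal S$, and put $W=\lambda u_L*\phi^2-\mu_0$. Then

$$
-\tfrac{1-x}2\nabla^2\phi+W\phi+\gamma\phi^3=0.\tag{S12}
$$

Since $|\nabla|\psi||\le|\nabla\psi|$, the function $\phi$ also minimizes among complex functions. The arguments for (S7) and (S10) therefore apply with $b=0$, $\mu=\mu_0$ and kinetic coefficient $(1-x)/2$. They give

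$$
W\ge-C\lambda^{1/2},\qquad u_L*\phi^2\le C,\qquad u_L*|\nabla\phi|^2\le C\lambda^{1/2}.\tag{S13}
$$

The definition of $e_L$ and (S5) give $\min\mathcal S=-\mu_0L^2/2+O(\lambda^{1/2}L^2)$. Multiplying (S12) by $\phi$ gives $\min\mathcal S=\frac{1-x}4\|\nabla\phi\|^2-\frac{\mu_0}2\int\phi^2$. Comparing the two, $\int\phi^2=L^2(1+O(\lambda^{-1/2}))$.

Multiplying (S12) by $-\nabla^2\phi$ instead gives

$$
\tfrac{1-x}2\|\nabla^2\phi\|^2+\int(W+3\gamma\phi^2)|\nabla\phi|^2=\tfrac12\int\phi^2\nabla^2W\le C\lambda L^2,
$$

because $|\nabla^2W|\le C\lambda u_L*\phi^2$. The negative part of $W$ is controlled by (S13), so

$$
\|\nabla^2\phi\|^2+\int(|W|+\gamma\phi^2)|\nabla\phi|^2\le C\lambda L^2.\tag{S14}
$$

Take $\Phi=(\phi,b')$ with $b'=-\kappa p_+\phi/\Delta$. Then $|b'|^2\le C|\nabla\phi|^2/\lambda$, and $q=w=0$. The remaining terms in Eq. (6) are bounded as follows.

- By (S14), $\|\nabla b'\|^2$, $\int|W||b'|^2$ and $\gamma\int\phi^2|b'|^2$ are at most $CL^2$.
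- By (S13), $u_L*|b'|^2\le C\lambda^{-1/2}$, so $\lambda D(|b'|^2,|b'|^2)\le CL^2$.
- On a square $Q$ of unit size, $\int_Q|b'|^4\le C\|b'\|_{L^2(Q)}^2\|b'\|_{H^1(Q)}^2$. Summing gives $\int|b'|^4\le C\lambda^{-1/2}L^2$.

Thus $\mathcal F[\Phi]=\min\mathcal S+O(L^2)$.

It remains to normalize $\Phi$. The required factor satisfies $t^2=1+O(\lambda^{-1/2})$. Let $\mathcal Q=O(\lambda L^2)$ be the quartic part of $\mathcal F[\Phi]$. Then

$$
\mathcal F[t\Phi]-\mathcal F[\Phi]=(t^2-1)\big(2\mathcal F[\Phi]+\mu_0\|\Phi\|^2-K[\Phi]\big)+(t^2-1)^2\mathcal Q.
$$

The terms of order $\lambda L^2$ in the bracket cancel, leaving $O(\lambda^{1/2}L^2)$. The right side is therefore $O(L^2)$. Hence $\mathcal F[\Psi]\le\mathcal F[t\Phi]\le\min\mathcal S+CL^2$. With (S11), this proves Eq. (7) and the second bound in (ii).

**Droplets.** We adapt a three-point argument used for classical interaction energies [10]. Let $\chi$ be real, supported in a unit disc and bounded in $C^1$, with $\int\chi n=0$. Taking $\xi=\chi\Psi$ in (S3) and using (S4) and (S10) gives

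$$
D(\chi n,\chi n)\ge-C_\chi\lambda^{-1/2},\tag{S15}
$$

where $C_\chi$ depends on $\chi$ only through its $C^1$ bound.

Suppose the first statement of (i) fails for some $\varepsilon$ along a sequence with $\lambda,L\to\infty$. Translate the offending closed disc $B$ to the origin. By (S10), a subsequence of the densities converges weakly on compact sets to a measure $\nu$. Also $u_L\to u$ locally uniformly.

Assume that $\mathrm{supp}\,\nu$ has four points in $B$. Among any four points in the plane, three form an angle of at least $90^\circ$. Call these $\mathbf y_0,\mathbf y_1,\mathbf y_2$, with vertex $\mathbf y_0$. The squared distances $s_1=|\mathbf y_1-\mathbf y_0|^2$, $s_2=|\mathbf y_2-\mathbf y_0|^2$ and $s_3=|\mathbf y_1-\mathbf y_2|^2$ satisfy $s_1+s_2\le s_3\le4/9$.

Write $1-u(r)=H(r^2)^2$, with $H(s)=s^{3/2}(1+s^3)^{-1/2}$. The derivative $H'=\frac32s^{1/2}(1+s^3)^{-3/2}$ is strictly increasing on $[0,1/2]$, and $H(0)=0$. Hence $H_3>H_1+H_2$, where $H_i=H(s_i)$. The weights $(t_0,t_1,t_2)=(-H_1-H_2,\,H_2,\,H_1)$ sum to zero and give

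$$
\sum_{i,j}t_it_j\,u(|\mathbf y_i-\mathbf y_j|)=-2H_1H_2\big[H_3^2-(H_1+H_2)^2\big]<0.
$$

Take fixed narrow bumps $\psi_i\ge0$, positive at $\mathbf y_i$, and set $\chi=\sum_it_i\psi_i/\int\psi_in$. Then $\int\chi n=0$. The function $\chi$ stays bounded in $C^1$ because $\int\psi_i\,d\nu>0$. But $D(\chi n,\chi n)$ stays below a negative constant, contradicting (S15).

So $\mathrm{supp}\,\nu$ has at most three points in $B$. Removing open $\varepsilon$-discs around them leaves a compact set of zero $\nu$-measure, whose mass tends to zero along the sequence. This contradicts the assumed failure and proves (i).

**Angular momentum.** Choose a square grid of points $\mathbf r_k$ with spacing between $1/10$ and $1/5$. Let $B_k$ be the disc of radius $1/3$ around $\mathbf r_k$. Let $\zeta_k$ be a partition of unity subordinate to these discs, with bounded gradients. By (i), $B_k$ contains mass at most $\varepsilon$ outside a union $Z_k$ of three $\varepsilon$-discs.

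In local coordinates, let $g_{ki}(t)$ be the length of the part of the projection of $Z_k$ on axis $i$ that lies below $t$. Then $0\le g_{ki}\le6\varepsilon$ and $0\le g_{ki}'\le1$, and $g_{ki}'(r_i)=1$ almost everywhere on $Z_k$. For $\|\mathbf A\|_{C^1}\le1$, define the periodic Lipschitz function

$$
G=\sum_k\zeta_k\sum_{i=1,2}A_i\,g_{ki}(r_i).
$$

Differentiating gives $|\mathbf A-\nabla G|\le C\varepsilon+C\sum_k\mathbf 1_{B_k\setminus Z_k}$. Therefore $\int n|\mathbf A-\nabla G|^2\le C\varepsilon L^2$. Since $\nabla\cdot\mathbf J=0$,

$$
\Big|\int\mathbf J\cdot\mathbf A\Big|=\Big|\int\mathbf J\cdot(\mathbf A-\nabla G)\Big|\le\Big(\int\frac{|\mathbf J|^2}{n}\Big)^{1/2}(C\varepsilon L^2)^{1/2}\le C\varepsilon^{1/2}L^2.
$$

As $\int\mathbf A\cdot(\hat z\times\nabla n)=-\int n\,\mathrm{curl}\,\mathbf A$, this is (iv), after renaming $\varepsilon$.

For $\mathbf A=(1,0)$ we have $|G|\le6\varepsilon$ and, for small $\varepsilon$, $\int n\,\partial_1G\ge L^2/2$. Integration by parts gives $\int|\nabla n|\ge L^2/(12\varepsilon)$. Cauchy–Schwarz now gives the second bound in (iii), and Theorem 1 is proved.

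To obtain Eq. (3), divide $1/6\le|\mathbf r-\mathbf r_k|\le1/3$ into seven annuli of equal width. For $\varepsilon<1/84$, each $\varepsilon$-disc meets at most two of them. One annulus therefore misses $Z_k$ and has mass at most $\varepsilon$. Let $\chi_k$ fall smoothly from one to zero across it, and define

$$
N_k=\int\chi_kn,\qquad l_k=\int\chi_k\,[(\mathbf r-\mathbf r_k)\times\mathbf j]_z.
$$

The discs of radius $1/6$ cover the torus, so $\sum_kN_k\ge L^2$. Apply (iv) to

$$
\mathbf A=\sum_k\mathrm{sgn}(l_k+xN_k)\,\chi_k\,\hat z\times(\mathbf r-\mathbf r_k),
$$

which is bounded in $C^1$. The curl of $\chi_k\hat z\times(\mathbf r-\mathbf r_k)$ is $2\chi_k+(\mathbf r-\mathbf r_k)\cdot\nabla\chi_k$. The last term is supported on the chosen annulus, so these terms contribute at most $C\varepsilon L^2$ in total. Equation (3) follows.

**Polarization boundary.** For any spinor with component masses $N_\uparrow,N_\downarrow$,

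$$
K\ge-2\kappa^2\frac{N_\uparrow N_\downarrow}{N_\uparrow+N_\downarrow}.\tag{S16}
$$

Indeed, $|\langle b,p_+a\rangle|\le s\|b\|\|\nabla a\|+(1-s)\|a\|\|\nabla b\|$ for $0\le s\le1$. Minimize over the two gradient norms and take $s=N_\uparrow/(N_\uparrow+N_\downarrow)$.

Let $\beta\ge\alpha^2$ and $t=N_\downarrow/L^2$. We have

$$
I=D(n_\uparrow+\alpha n_\downarrow,n_\uparrow+\alpha n_\downarrow)+(\beta-\alpha^2)D(n_\downarrow,n_\downarrow).
$$

With (S16), this gives $E\ge\mu_0L^2P(t)$, where

$$
P(t)=\tfrac12+(\alpha-1)(1-x)t+\big[x(\alpha-1)+\tfrac12(\beta-2\alpha+1)\big]t^2.
$$

Conversely, take the trial state $\phi_0e^{ikr_1}(\sqrt{1-t},-\sqrt t)$, with $k$ the allowed wave number closest to $2\kappa\sqrt{t(1-t)}$. By (S5), its energy is at most $\mu_0L^2P(t)+C\lambda^{1/2}L^2$.

The ground-state value of $t$ thus minimizes $P$ on $[0,1]$ up to $C\lambda^{-1/2}$. The exact minimizer is the fraction in Eq. (9), and $P''\ge(\alpha-1)^2$. This proves Theorem 2.

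**Time-reversal-symmetric line.** Let $\beta=1$. It suffices to establish (S6) and (S8) with constants independent of $L$, since (S7) was derived without using $\beta$.

Put $\bar n_i=\eta*n_i$, $\bar n=\bar n_\uparrow+\bar n_\downarrow$ and $Y=\int\bar n_\uparrow\bar n_\downarrow/\bar n$. Apply (S16) to $f(\cdot-\mathbf y)\Psi$ and integrate over $\mathbf y$. This gives

$$
K\ge-2\kappa^2Y-C\lambda^{1/2}L^2.\tag{S17}
$$

By (S1), $I(\bar n_\uparrow,\bar n_\downarrow)\le(1+C\lambda^{-1/2})I(n_\uparrow,n_\downarrow)$.

In terms of the total density $n$ and the spin density $s=n_\uparrow-n_\downarrow$ at two points, the coupling in $I$ is $\frac{1+\alpha}2nn'-\frac{\alpha-1}2ss'$. This form is Lorentzian. The reverse Cauchy–Schwarz inequality gives $I(\bar n_\uparrow,\bar n_\downarrow)\ge D(m,m)$, with

$$
m=\big[\bar n^2+2(\alpha-1)\bar n_\uparrow\bar n_\downarrow\big]^{1/2}\ge\bar n+4(\tau-1)\,\bar n_\uparrow\bar n_\downarrow/\bar n.
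$$

The last step is concavity in the variable $\bar n_\uparrow\bar n_\downarrow/\bar n^2\in[0,1/4]$. Consequently,

$$
E\ge\tfrac12\mu_0L^2+\big[4(\tau-1)\mu_0-2\kappa^2\big]Y-C\lambda^{1/2}L^2.
$$

Since $\alpha-1=2(\tau^2-1)$, the hypothesis on $x$ makes the bracket at least $c\lambda$. The upper bound from (S5) gives $Y\le C\lambda^{-1/2}L^2$. By (S17), $K\ge-C\lambda^{1/2}L^2$.

Now use $I=D(n,n)+2(\alpha-1)D(n_\uparrow,n_\downarrow)$ and the same upper bound. They show that $K$, $E-\mu_0L^2/2$ and $\lambda D(n_\uparrow,n_\downarrow)$ are all $O(\lambda^{1/2}L^2)$. This proves (S6).

Because $\min u_L>0$, it also gives $N_\uparrow N_\downarrow\le C_L\lambda^{-1/2}$, with a constant depending on $L$. After time reversal if necessary, $N_\downarrow\le C_L\lambda^{-1/2}$. Then (S7) yields

$$
V_\downarrow-\mu=\alpha V_\uparrow-\mu-(\alpha^2-1)\lambda\,u_L*n_\downarrow\ge\Delta-C_L\lambda^{1/2}.
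$$

Since $x\le\theta<1$, (S8) follows for $\lambda\ge\lambda_0(L)$, with $c$ independent of $L$. The proof of Theorem 1 then applies and gives Theorem 3.
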